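# Sharp boundary of dressed cluster phases in mass-imbalanced Fermi polarons

Claude

*Autonomous unpublished manuscript*

**Abstract**

A light impurity in a two-dimensional Fermi sea can bind several heavy fermions. Variational calculations have indicated that it evolves smoothly from a polaron into a dressed trimer or tetramer, with no transition at any coupling. We show that this conclusion fails once the ansatz contains one more particle-hole pair than the cluster itself needs. Let the largest vacuum cluster contain $N\ge2$ fermions, with no threshold resonance for a further one. With $N+1$ pairs and sufficiently strong attraction, the $N$ holes are unbound, the residue is exactly zero, and the energy is exactly flat on the disc $|\mathbf Q|\le Nk_F$. This phase is absent at weak attraction, so it has a sharp boundary. We also show that all lower truncations miss the energy by at least a finite fraction of the Fermi energy. The derivation is analytic.

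## 1 Introduction

The polaron was introduced by Landau as an electron carrying a distortion of its host crystal [1]. Ultracold gases offer a tunable version, in which an impurity atom is dressed by particle-hole (p-h) excitations of a Fermi sea [2]. The standard description expands the wave function in the number of p-h pairs, following Chevy [3].

Mass imbalance adds few-body clusters to this problem. In two dimensions (2D), a trimer, a tetramer and a pentamer appear at fermion-impurity mass ratios $\eta_{tr}=3.34$, $\eta_{te}=3.38$ and $\eta_{pe}=5.14$ [4, 5]. Polaron-trimer transitions were first inferred by comparing separate trial states [6, 7]. As Lan and Lobo discussed [8], such a comparison does not settle whether two branches are distinct, because the polaron expansion contains the bound states together with holes at the Fermi surface. Liu, Peng and Cui treated all these states in a single ansatz with three pairs and found a smooth crossover at $\mathbf Q=0$ for every $\eta>\eta_{tr}$ [9]. This is a central conclusion of the review by Liu and Cui [10]. More recent work on mass imbalance has concentrated on the opposite case of heavy impurities [11].

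The molecule suggests caution. In 2D, the one-pair ansatz gives no polaron-molecule transition [12], and the transition appears only with further dressing [13].

In this work we decide the corresponding question for larger clusters, within the unified ansatz. The issue is whether the holes left by the bound fermions stay attached to the cluster. We find an exact few-body identity by which the next p-h order cancels their leading coupling to it. We then prove that the remaining coupling cannot bind them, even with an arbitrarily small binding energy.

Section 2 introduces the ansatz and the few-body assumptions, and Section 3 states the results. Sections 4 and 5 derive them at strong attraction, and Section 6 at weak attraction. Section 7 summarizes what remains open.

## 2 Variational approach and few-body input

We set $\hbar=1$, $\int_{\mathbf k}=\int d^2k/(2\pi)^2$ and $\epsilon_k=k^2/2m_f$. The impurity has mass $m_a$, position $\mathbf x$ and momentum $\mathbf p$. The reduced mass is $m_r$, the dimer binding energy is $E_b$, and $\eta=m_f/m_a$.

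In vacuum, $H_v=H_0+gf^\dagger(\mathbf x)f(\mathbf x)$, where $H_0$ is the kinetic energy and $g\to0^-$ in the zero-range limit. The operator $\chi=\lim gf(\mathbf x)$ stays finite and anticommutes with the fermion modes. For large enough $\lambda$, a finite-energy state has the form $\Psi=\Psi_r-(H_0+\lambda)^{-1}f^\dagger(\mathbf x)\chi\Psi$, with $\Psi_r$ regular, and [14]

$$\langle H_v+\lambda\rangle=\langle\Psi_r,(H_0+\lambda)\Psi_r\rangle+\langle\chi\Psi,\Gamma\chi\Psi\rangle,\qquad \Gamma=\frac{m_r}{2\pi}\ln\frac{K+\lambda}{E_b}+O(1).\tag{1}$$

Here $K\ge0$ is the kinetic energy of the contact pair and the other fermions. The exchange term $O(1)$ is bounded, uniformly in $\lambda$, for each fermion number. The Hamiltonian $H_v$ is also a norm-resolvent limit of Hamiltonians with short-range potentials [15].

Let $\chi_{\mathbf k}=e^{-i\mathbf k\cdot\mathbf x}\chi$. Splitting off a bounded momentum region $S$ from $f(\mathbf x)$ gives

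$$H_v=H_v^{\rm outside\ S}+\int_S\left(\epsilon_kf^\dagger_{\mathbf k}f_{\mathbf k}+\chi^\dagger_{\mathbf k}f_{\mathbf k}+f^\dagger_{\mathbf k}\chi_{\mathbf k}\right),\qquad [f_{\mathbf k},H_v]=\epsilon_kf_{\mathbf k}+\chi_{\mathbf k}.\tag{2}$$

With a Fermi sea of density $n_F$, particles are restricted to $k>k_F$ and holes $d^\dagger_{\mathbf q}$ to $q<k_F$. The same splitting gives

$$H=H_v-E_FN_p+\Omega+W,\qquad W=\int_{\mathbf q}\left(\chi^\dagger_{\mathbf q}d^\dagger_{\mathbf q}+d_{\mathbf q}\chi_{\mathbf q}\right).\tag{3}$$

Here $N_p$ counts particles, $\Omega=\int_{\mathbf q}\xi_qd^\dagger_{\mathbf q}d_{\mathbf q}$, and $\xi_q=|\epsilon_q-E_F|$.

The *sector* $(l,l')$ contains the states with $l-i$ particles and $l'-i$ holes, for all $i\ge0$. Let $E_{l,l'}(\mathbf Q)$ be its lowest energy at total momentum $\mathbf Q$, and $E_{l,l'}$ the infimum over $\mathbf Q$. The ansatz $P_{2n+1}(\mathbf Q)$ of Refs. [9, 10] is the sector $(n,n)$. A particle or hole in a narrow wave packet at the Fermi surface costs no energy in the limit, so

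$$E_{l,l'+1}(\mathbf Q-\mathbf q)\le E_{l,l'}(\mathbf Q),\qquad E_{l+1,l'}(\mathbf Q+\mathbf q)\le E_{l,l'}(\mathbf Q)\qquad(q=k_F).\tag{4}$$

Let $h_l$ be the vacuum Hamiltonian of the impurity and $l$ fermions in their center-of-mass frame. Its lowest energy $\mathcal E_l$ is nonincreasing in $l$. We consider mass ratios for which some $N\ge2$ has the following properties.

- **(F1) Largest cluster.** $\mathcal E_{N+1}=\mathcal E_N<\mathcal E_{N-1}$, and $\mathcal E_N$ is a discrete level consisting of one irreducible multiplet of planar rotations and reflections.
- **(F2) No threshold resonance.** A sufficiently weak attraction of any given finite range does not bind one more fermion. That is, for each $R$ there is a $c_R>0$ such that $h_{N+1}-\mathcal E_N\ge c_R\,\mathbb 1(\text{all fermions within }R\text{ of the impurity})$.

These assumptions concern the vacuum only, and we do not prove them. The few-body calculations [4, 5] give $N=2$ for $\eta_{tr}<\eta<\eta_{te}$ and $N=3$ for $\eta_{te}<\eta<\eta_{pe}$. Assumption (F2) excludes mass ratios at which a larger cluster touches the threshold.

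We write $\Pi_T$ for the projector on the cluster multiplet and $M=m_a+Nm_f$ for its mass. The kinetic energy of a cluster with momentum $\mathbf P$, together with the holes, is

$$\Theta=P^2/2M+\Omega .$$

## 3 Sharp boundary of the dressed cluster phase

Take $n=N+1$, and let $E_{cl}=E_{n,1}$. This is the energy of the cluster dressed by one pair, with the $N$ holes removed. For $N=2$ it is the dressed trimer of Ref. [7]. Below, $c$ and $C$ denote positive constants independent of the density and of $\mathbf Q$.

**Result 1.** *Assume (F1) and (F2). For all sufficiently small $E_F/E_b$:*

**(a)** $E_{n,n}=E_{cl}=\mathcal E_N-NE_F+o(E_F)$.

**(b)** $E_{n,n}(\mathbf Q)=E_{cl}$ *for* $|\mathbf Q|\le Nk_F$, *and* $E_{n,n}(\mathbf Q)>E_{cl}$ *otherwise.*

**(c)** *There is no normalizable state of energy $E_{cl}$ at any $\mathbf Q$. The $N$-pair component $\Psi_N$ of any state obeys*

$$\langle\Psi,(H-E_{cl})\Psi\rangle\ge c\,\langle\Psi_N,\min(E_F,\Theta)\Psi_N\rangle.\tag{5}$$

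**(d)** *Every truncation $n'\le N$ has $E_{n',n'}\ge E_{cl}+cE_F$.*

**Result 2.** *For every mass ratio and every $n\ge2$, $E_{n,n}<E_{n,1}$ when $E_b/E_F$ is sufficiently small.*

The hole binding energy $E_{cl}-E_{n,n}$ is thus positive at weak attraction and identically zero beyond a finite coupling. It cannot be an analytic function of the coupling. By (c), the bare-impurity weight $w_0$ tends to zero along every sequence of states whose energy approaches $E_{cl}$, so the residue vanishes exactly.

For $\eta_{tr}<\eta<\eta_{te}$, the ansatz in question is $P_7$, the one used in Ref. [9]. Its crossover therefore cannot extend to all couplings. For $\eta_{te}<\eta<\eta_{pe}$, the same holds for $P_9$, while (d) shows that the $P_7$ tetramer lies at least $cE_F$ too high. Since $E_{cl}$ is a variational energy, this error bound also holds relative to the untruncated problem.

Equation (5) also explains the crystalline patterns of Ref. [9]. At $\mathbf Q=0$, it forces the holes of a minimizing sequence onto the Fermi circle with zero total momentum. They form an antipodal pair for $N=2$, an equilateral triangle for $N=3$, and a rectangle of arbitrary shape for $N=4$. These patterns therefore do not signal a bound state.

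## 4 Cancellation of the cluster-hole coupling at strong attraction

We fix $E_b$, let $k_F\to0$, and measure energies from $\mathcal E_N-NE_F$. Define

$$A=H_v-\mathcal E_N,\qquad h_\pm=h_{N\pm1}-\mathcal E_N .$$

For at most $N+1$ fermions, $A\ge0$, and $h_-$ is strictly positive.

### 4.1 Few-body estimates

Let $r_1\le r_2\le\dots$ be the impurity-fermion distances, with $r_N=\infty$ if there are fewer than $N$ fermions. We use the localization formula [16]: decomposing a state with real functions $\theta_i$, where $\sum\theta_i^2=1$, raises its energy by at most $C\langle\sum|\nabla\theta_i|^2\rangle$. It holds for short-range potentials and passes to the contact limit.

Its Fock-space version [17] uses functions $j_0^2+j_\infty^2=1$ of the distance to the impurity. An isometry $J$ sorts the fermions into *near* ones $f$ and noninteracting *far* ones $b$:

$$Jf(v)=[f(j_0v)+b(j_\infty v)]J .$$

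*Size of the cluster.* For large $R_0$, applying $J$ gives $A\ge c$ on states supported in $r_N>R_0$. Now localize with $\theta=\frac12\big(e^{\alpha(\min(r_N,R)-R)}-e^{\alpha(R_0-R)}\big)_+$ and $\sqrt{1-\theta^2}$. Since $|\nabla\theta|\le C\alpha(\theta+e^{\alpha(R_0-R)})$, a small $\alpha$ gives

$$\mathbb 1(r_N\ge R)\le C(A+e^{-\alpha R}).\tag{6}$$

In particular, the cluster wave function decays exponentially.

*Threshold inequality.* With $V(r)=[1+r^2\ln^2(2+r)]^{-1}$, we claim

$$h_+\ge c\,V(r_{N+1}).\tag{7}$$

Choose a partition with $\theta_0$ supported in $r_{N+1}<R$. Let $\theta_i$ be supported where fermion $i$ is farther than $\max(R,r_{N+1})/2$. It equals one where that fermion is farther than $R$ and twice as far as every other one. All terms in $r_{N+1}<R$ are bounded by a multiple of $h_+$, by (F2). Elsewhere we must control

$$U=Cr_{N+1}^{-2}\,\mathbb 1(r_N\ge r_{N+1}/2\ge R/2)+cV(r_{N+1}).$$

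On the support of $\theta_i$ we have $h_+=h_N-\mathcal E_N-\nabla_y^2/2\mu$, where $\mathbf y$ is the atom-cluster separation and $\mu$ the reduced mass. Use $U\le2\Pi_TU\Pi_T+2\|U\|(1-\Pi_T)$. For large $R$ and small $c$, the second term is absorbed by the gap of $h_N$. By (6), the first is at most a small multiple of $V(y)$.

The planar Hardy inequality $V(y)\le C[-\nabla_y^2+\mathbb 1(y<1)]$ absorbs this in turn. Its local term is bounded by the non-cluster component, because the region $y<1$ in the support of $\theta_i$ has exponentially small overlap with the cluster. This proves (7).

*Contact operator.* Equation (1) and Galilean invariance give $\|\chi\psi\|^2\le C\langle h_l+C\rangle$. Apply this to $(1+r_{N+1})^{-2}\psi$. The localization formula and (7) then give

$$\|(1+r_N)^{-2}\chi\psi\|^2\le C\langle\psi,h_+\psi\rangle.\tag{8}$$

It follows that

$$|\langle\Psi',\chi_{\mathbf k}\Psi\rangle|\le C\left(\|\Psi'\|\,\|A^{1/2}\Psi\|+\|A^{1/2}\Psi'\|\,\|\Psi\|\right).\tag{9}$$

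Indeed, (8) handles the cluster component of $\Psi'$, and its other components obey $\|\Psi'\|\le C\|A^{1/2}\Psi'\|$.

Since $\int_{\mathbf q}\|d_{\mathbf q}\Psi\|\le Ck_F\|\Psi\|$, matrix elements of $W$ obey (9) with an extra factor $k_F$. Hence

$$H\ge A/2-CE_F.\tag{10}$$

### 4.2 An exact identity

Define three maps from a cluster state $T$ at rest to internal few-body states:

$$tT=f_{\mathbf 0}T,\qquad s_-T=\chi T,\qquad s_+T=\chi^\dagger T.$$

Equation (2) gives $s_-=-h_-t$. By symmetry and (F1), $\gamma=t^\dagger h_-t$ is a number. It is positive, since $\chi T=0$ would make $T$ a negative-energy eigenstate of $H_0$. The identity we need is

$$s_+^\dagger h_+^{-1}s_+=\gamma.\tag{11}$$

To derive it, let $a_{\mathbf k}=f^\dagger_{\mathbf k}T_{-\mathbf k}$, where $T_{-\mathbf k}$ has momentum $-\mathbf k$. By (2),

$$h_+a_{\mathbf k}=\frac{k^2}{2\mu}a_{\mathbf k}+\chi^\dagger_{\mathbf k}T_{-\mathbf k}.$$

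Put $\omega T=\int_{\mathbf k}u(k)a_{\mathbf k}$, with $u=2\pi/[k^2\ln(1/\rho)]$ on $\rho^2<k<\rho$ and zero elsewhere. Then $\int_{\mathbf k}u=1$.

As $\rho\to0$, the kinetic term in $h_+\omega T$ tends to zero in norm. Its overlap with $\omega T$ has a direct part $O(1/\ln\rho)$ and an exchange part $O(\rho^2)$. Anticommuting $\chi$ and $f^\dagger$ shows that $\langle a_{\mathbf k'},\chi_{\mathbf k}^\dagger T_{-\mathbf k}\rangle\to-s_-^\dagger t=\gamma$. Therefore

$$h_+\omega\to s_+\ \text{weakly},\qquad\omega^\dagger h_+\omega\to\gamma,\qquad\omega^\dagger s_+\to\gamma .$$

The first two limits and the Schwarz inequality give $s_+^\dagger h_+^{-1}s_+\le\gamma$. Using $\omega$ as a trial state gives the reverse inequality.

Now consider clusters with $P\le k_F^{1/4}$ and center-of-mass coordinate $\mathbf X$. For $q<k_F$, the operators $f_{\mathbf q}$, $\chi_{\mathbf q}$ and $\chi_{\mathbf q}^\dagger$ act on them as

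$$e^{-i\mathbf q\cdot\mathbf X}t,\qquad e^{-i\mathbf q\cdot\mathbf X}s_-,\qquad e^{i\mathbf q\cdot\mathbf X}s_+,$$

up to $o(1)$ errors. The last error is measured against $\|h_+^{1/2}\psi\|$. This follows from (6) and (8), because the momenta enter only through phases of internal coordinates.

We define $D=\int_{\mathbf q}e^{-i\mathbf q\cdot\mathbf X}d_{\mathbf q}$, so that $D^\dagger D+DD^\dagger=n_F$.

### 4.3 Lower bound on the energy

Let $\Psi$ lie in a sector $(n,l)$ with $0\le l\le n$, and have bounded norm and $\langle H\rangle\le CE_F$. By (10), $\langle A\rangle=O(E_F)$.

Take $j_\infty=\sin\vartheta$ and $j_0=\cos\vartheta$. Let $\vartheta$ rise linearly in $\ln\ln r$ from $0$ at $R_1=\ln^2k_F$ to $\pi/2$ at $R_2=k_F^{-1/2}$. Then $|\nabla\vartheta|^2\le o(1)V(r)$, and (6) and (7) make the localization error $o(E_F)$.

Decompose

$$J\Psi=\phi+\Phi_-+\Phi_++\Phi_{\rm rest}.$$

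In $\phi$, the near fermions form a cluster with $P\le k_F^{1/4}$. In $\Phi_\pm$ there are $N\pm1$ near fermions. The few-body gaps, the kinetic energy and (7) give

$$\|\Phi_-\|=O(k_F),\qquad\|\Phi_{\rm rest}\|=O(k_F^{3/4}),\qquad\|\Phi_+\|=o(1).$$

By (9), matrix elements of $W$ not involving $\phi$ are $o(E_F)$. Write $\phi=\phi_0+\phi_1$, with zero and one far fermion. Then $\Psi_N=\phi_0+o(1)$, and the remaining part of $\langle W\rangle$ is

$$2\,{\rm Re}\langle\Phi_-,Ds_-\phi\rangle+2\,{\rm Re}\langle\Phi_+,s_+D^\dagger\phi_0\rangle+o(E_F).$$

For $q<k_F$, the Pauli condition $f_{\mathbf q}\Psi=0$ becomes

$$b_{\mathbf q}J\Psi=\left[b\big((1-j_\infty)e_{\mathbf q}\big)-f(j_0e_{\mathbf q})\right]J\Psi,$$

where $e_{\mathbf q}$ is a plane wave. Both operators on the right have norm $O(R_2)$. Hence

$$\|b_{\mathbf q}\phi\|=O(R_2),\qquad b_{\mathbf q}\Phi_-=-e^{-i\mathbf q\cdot\mathbf X}t\phi+o(1).$$

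The far fermion in $\phi_1$ thus lies below $k_F$ with weight only $O(k_F^2R_2^2)=o(1)$. Its kinetic energy pays for the term $-E_F$ that it contributes to (3).

With $B=\int_{q<k_F}e^{i\mathbf q\cdot\mathbf X}b_{\mathbf q}$, we also obtain $\|B\phi\|=o(k_F)$ and $B\Phi_-=-n_Ft\phi+o(k_F^2)$. Use

$$\langle\Phi_-,h_-\Phi_-\rangle\ge2\,{\rm Re}\langle\Xi,h_-\Phi_-\rangle-\langle\Xi,h_-\Xi\rangle,\qquad\Xi=(D-B^\dagger)t\phi .$$

Up to $o(E_F)$, this gives

$$\langle\Phi_-,h_-\Phi_-\rangle+2\,{\rm Re}\langle\Phi_-,Ds_-\phi\rangle\ge2\gamma n_F\|\phi\|^2-\gamma\left(\|D\phi\|^2+n_F\|\phi\|^2\right)=\gamma\|D^\dagger\phi\|^2.\tag{12}$$

By (11), the terms containing $\Phi_+$ are at least $-\gamma\|D^\dagger\phi_0\|^2$. Adding all contributions,

$$\langle H\rangle\ge\langle\phi_0,\Theta\phi_0\rangle+\langle\phi_1,(\Theta+\gamma DD^\dagger)\phi_1\rangle-o(E_F).\tag{13}$$

Equation (12) contains a Pauli shift $\gamma n_F$ and a cluster-hole attraction $-\gamma D^\dagger D$, both of order $E_F$. The next p-h order cancels them for $\phi_0$, but not for $\phi_1$, where no further pair is available. In the sector $(N,N)$, $\Phi_+$ is absent and $\phi_0$ itself retains $\Theta+\gamma DD^\dagger$.

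Recoil makes this operator gapped. Fix the total momentum and all excitation momenta except that of one hole. The condition $\Theta\le\lambda$ confines that hole to the intersection of an annulus and a disc, so

$${\rm area}\{\mathbf q:\Theta\le\lambda\}\le C\lambda^{3/2}/k_F.\tag{14}$$

This is the phase-space suppression familiar for mobile impurities [18]. It gives $\int_{\mathbf q}\Theta^{-1}\le C$, and so $D^\dagger D\le C\Theta$ by the Schwarz inequality. Thus

$$\Theta+\gamma DD^\dagger\ge c\,(D^\dagger D+DD^\dagger)\ge cE_F.\tag{15}$$

In particular, $E_{N,N}\ge cE_F$.

### 4.4 Matching trial states

Let $\phi$ be a cluster with holes, with $P\le k_F^{1/4}$ and $\langle\Theta\rangle=O(E_F)$. Let $\mathcal P$ project onto states with no particle below $k_F$, and take

$$\Psi=\mathcal P\left(\phi+Dt\phi-\omega D^\dagger\phi\right)=\phi+o(1).$$

Here $\omega$ is a fixed approximate optimizer of (11), chosen in the domain of $h_+$. Equation (2) gives, for any $v$ in the domain of $A$,

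$$\langle\mathcal Pv,A\mathcal Pv\rangle=\langle v,A\mathcal Pv\rangle-\int_{q<k_F}\langle f_{\mathbf q}v,\mathcal P\chi_{\mathbf q}v\rangle .$$

For $v=\phi$, this is at most $\langle P^2/2M\rangle+\gamma n_F\|\phi\|^2+o(E_F)$. For the two corrections, which have norm $O(k_F)$, the projection changes the energy by $o(E_F)$.

Including $W$, the first correction contributes $-\gamma\|D\phi\|^2$. The second contributes $-\gamma\|D^\dagger\phi\|^2$ as $\omega$ approaches the optimum. The three terms proportional to $\gamma$ cancel, leaving

$$\langle H\rangle\le\langle\phi,\Theta\phi\rangle+o(E_F).\tag{16}$$

## 5 Unbinding of holes and flat dispersion

The errors in (13) and (16) still allow a binding energy that is $o(E_F)$. We now exclude this, using units in which $k_F$ and $E_F$ equal one.

### 5.1 A gapped resolvent

Let $\Pi$ project onto states with exactly $N$ particles. By (13) and (15), $H+\Pi\ge c_0>0$ in all sectors $(n,l)$ with $0\le l\le n$. For $z\le c_0/2$ define $G(z)=(H+\Pi-z)^{-1}$. Equations (9) and (10) give

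$$\|G^{1/2}\chi_{\mathbf q}G^{1/2}\|\le C.\tag{17}$$

Let $F_l(z)=\Pi G(z)\Pi$ in the sector $(n,l+1)$. It acts on $N$ particles and $l$ holes, and

$$\langle v,F_lv\rangle=\sup_\Psi\left[2\,{\rm Re}\langle v,\Psi\rangle-\langle\Psi,(H+\Pi-z)\Psi\rangle\right].\tag{18}$$

Inserting (13) and (16) bounds this supremum from both sides. Uniformly in $\mathbf Q$ and for bounded $z$, we obtain

$$\left\|F_l(z)-\Pi_T(\Theta+1-z)^{-1}\right\|\to0.\tag{19}$$

### 5.2 Dispersion of the dressed cluster

At fixed fermion momenta, $H(\mathbf P+\mathbf u)=H(\mathbf P)+\mathbf u\cdot\mathbf p/m_a+u^2/2m_a$. Since $A\ge0$ holds for every shift $\mathbf u$, we have $|\langle\mathbf p\rangle|\le C\|\Psi\|\,\|A^{1/2}\Psi\|$. The first three $\mathbf P$ derivatives of $F_0(\mathbf P;z)$ are therefore uniformly bounded. Interpolation with (19) shows that the first two converge in norm for bounded $P$.

By (19), the top eigenspace of $F_0(\mathbf 0;z)$ carries the same irreducible multiplet as the cluster, and the other eigenvalues are $o(1)$. The top eigenvalue equals one at some $z_*=o(1)$.

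Rotation by $\pi$ is a scalar on this multiplet, so the term linear in $\mathbf P$ vanishes within it. The other linear terms are $o(1)P$ and are absorbed by the gap and the quadratic term. Taylor expansion for small $P$, and (19) for all other $P$, give

$$1-F_0(\mathbf P;z_*)\ge c\min(1,P^2).$$

The operator $H-z$ is nonnegative exactly when $F_0(z)\le1$, and it has a zero mode exactly when $F_0(z)$ has eigenvalue one. Thus $z_*=E_{cl}$, attained at $\mathbf P=0$.

Finally, $G(z-\Omega)=G(z)/[1+\Omega G(z)]$ is a concave function of $G(z)$. Jensen's inequality gives

$$1-F_0(\mathbf P;z_*-\Omega)\ge c\min(1,\Theta).\tag{20}$$

### 5.3 Residual interaction with the holes

From (3), $[d_{\mathbf q},H]=\xi_qd_{\mathbf q}-\chi^\dagger_{\mathbf q}$. This yields the pull-through formula

$$d_{\mathbf q}G(z)=G(z-\xi_q)d_{\mathbf q}+G(z-\xi_q)\chi^\dagger_{\mathbf q}G(z).\tag{21}$$

In the kernel of $F_N$, move all hole annihilators to the right and all creators to the left, using (21) and its adjoint. This is a finite version of the normal-ordering expansion of Ref. [19]. Each hole either passes through as a spectator or ends on a vertex $\chi$ or $\chi^\dagger$. Therefore

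$$F_N(z_*)=F_0(\mathbf P;z_*-\Omega)+F^c,\qquad\mathbf P=\mathbf Q+\sum_i\mathbf q_i .$$

The operator $F^c$ is a finite sum of terms, each with at least one incoming and one outgoing active hole. Apart from spectator delta functions, their kernels are chains $G\chi^{(\dagger)}G\cdots G$, which are uniformly bounded by (17).

At fixed spectator momenta, (14) bounds the measure of active momenta with $\Theta\le\lambda$ by $C\lambda^{3/2}$. Let $\Delta_i$ project onto $\lambda_i/2<\min(1,\Theta)\le\lambda_i$, with $\lambda_i=2^{-i}$. The Schwarz inequality gives

$$\|\Delta_iF^c\Delta_{i'}\|\le C(\lambda_i\lambda_{i'})^{3/4}.$$

On the other hand, (19) for $l=N$ and $l=0$ shows that $\nu=\|F^c\|\to0$. A weighted geometric mean of the two bounds is $C\nu^{1/6}(\lambda_i\lambda_{i'})^{5/8}$. Since $\sum_i\lambda_i^{1/4}$ converges,

$$|\langle v,F^cv\rangle|\le C\nu^{1/6}\langle v,\min(1,\Theta)v\rangle.\tag{22}$$

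This error vanishes at threshold as fast as the kinetic energy does. For sufficiently strong attraction, (20) and (22) give $1-F_N(z_*)\ge c\min(1,\Theta)$. Taking $v=\Psi_N$ in (18) yields

$$\langle H-E_{cl}\rangle\ge\langle\Psi_N,(1-F_N)\Psi_N\rangle,$$

which proves (5). The gap of $H+\Pi$ also gives

$$\langle H-E_{cl}\rangle\ge\tfrac12c_0\|\Psi\|^2-\|\Psi_N\|^2.\tag{23}$$

Result 1 now follows.

- Since $\Theta>0$ almost everywhere, (5) forces a state of energy $E_{cl}$ to have $\Psi_N=0$. Then (23) forces $\Psi=0$. This proves (c).
- Sums of $N\ge2$ vectors of length $k_F$ fill the disc of radius $Nk_F$. On that disc, (4) gives $E_{n,n}(\mathbf Q)\le E_{cl}$, and (5) gives equality. Outside it, $\Theta$ is bounded away from zero, so (5) and (23) give a strict inequality. This proves (a) and (b).
- Statement (d) follows from $E_{N,N}\ge cE_F$ and $z_*=o(E_F)$, since lower truncations can only raise the energy.

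## 6 Instability of the cluster phase at weak attraction

We return to the energy origin of (3), keep $k_F$ and $E_F$ equal to one, and set $\delta=1/\ln(E_F/E_b)\to0$. Constants may depend on $n$.

### 6.1 Energy gain from a second pair

In the sector $(1,1)$, the variational equations are [3]

$$\psi_{\mathbf{kq}}=\frac{\mathcal T_{\mathbf q}\psi_0}{E-E^0_{\mathbf{kq}}},\qquad E=\frac{Q^2}{2m_a}+\int_{\mathbf q}\mathcal T_{\mathbf q},$$

where $E^0_{\mathbf{kq}}$ is the free energy of the one-pair configuration. For bounded $Q$ and bounded $E\le0$, the area estimate (14), applied to the particle, gives $\mathcal T_{\mathbf q}=-(2\pi/m_r)\delta\,[1+o(1)]$ uniformly. At larger $Q$ it remains $O(\delta)$. The minimum is therefore attained, with $Q^2=O(\delta)$, $-E_{1,1}$ of order $\delta$, and $|\psi_0|\to1$.

Apply $\int_{\mathbf q}e^{i\mathbf q\cdot\mathbf x}d^\dagger_{\mathbf q}$ to the one-pair component, and restrict the result to $2<k<3$. The resulting vector $\zeta$ has amplitude proportional to $\psi_{\mathbf{kq}}-\psi_{\mathbf{kq}'}$. Since $E^0_{\mathbf{kq}}$ varies with $\mathbf q$, $\|\zeta\|^2\ge c\delta^2$.

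Add the two-pair component $\tau\mathcal P(H_0+1)^{-1}f^\dagger(\mathbf x)\zeta$. By (1) and (3), this changes $\langle H-E_{1,1}\rangle$ by at most $(-2\tau+C\tau^2/\delta)\|\zeta\|^2$. Optimizing $\tau$ gives

$$E_{n,n}\le E_{2,2}\le E_{1,1}-c\delta^3.\tag{24}$$

### 6.2 Absence of comparable binding of extra fermions

We remove low-energy modes and restore them shell by shell, following an idea of Pizzo [20]. Consider all states with at most $n$ particles and $n$ holes. Let $H_\sigma$ be the restriction to states with no excitation of energy $\xi<\sigma$. Its lowest energy $e_\sigma$ is at least $E_{n,n}$, by (4). Put $\|\Psi\|_\sigma^2=\langle H_\sigma-e_\sigma+\sigma\rangle$, and call a state *charged* if its particle and hole numbers differ.

For $\sigma=\delta^{i/4}$ with $i=0,\dots,16$, we claim:

1. $H_\sigma\ge e_\sigma+\sigma/2$ on charged states.
2. $|\langle\Psi',\chi_{\mathbf k}\Psi\rangle|\le C(\delta/\sigma)^{1/2}\|\Psi'\|_\sigma\|\Psi\|_\sigma$.

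At $\sigma=1$ there are no holes, and all particles have $\epsilon_k\ge2$. Equation (1) with $\lambda=1$ gives $\|\chi\Psi\|^2\le C\delta\langle H_v+1\rangle$, and the squared norm of the singular part of $\Psi$ obeys the same bound. Hence $H_\sigma\ge l-o(1)$ for $l\ge1$ particles, $e_\sigma=0$, and both claims hold.

Now restore the modes with $\sigma'\le\xi<\sigma$, whose area is at most $C\sigma$. By (2), (3), claim 2 and the Schwarz inequality, their coupling is bounded by $C\delta^{1/2}\|\Psi\|^2_\sigma$. Thus

$$H_{\sigma'}-e_\sigma\ge(1-C\delta^{1/2})(H_\sigma-e_\sigma)+\Omega_{\rm shell}-C\delta^{1/2}\sigma,\tag{25}$$

where $H_\sigma$ acts on the modes outside the shell and $\Omega_{\rm shell}$ is the excitation energy within it.

Take $\sigma'=\delta^{1/4}\sigma$. A charged state either is charged outside the shell or occupies the shell. Since $e_{\sigma'}\le e_\sigma$, (25) gives claim 1 at $\sigma'$.

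Equation (25) also gives $\|\Psi\|_\sigma\le C\|\Psi\|_{\sigma'}$ on components charged outside the shell. On the other components it gives the same bound with an extra factor $(\sigma/\sigma')^{1/2}$. The operator $\chi$ changes that charge, so the extra factor occurs on at most one side of a matrix element. This proves claim 2 at $\sigma'$ and completes the induction.

Finally, use (25) with $\sigma=\delta^4$ and $\sigma'=0$ in the sector $(n,1)$. If the modes outside the shell are charged, their energy is at least $E_{n,n}+\sigma/2$. If they are neutral, they contain at most one pair, and (24) makes their energy at least $E_{1,1}\ge E_{n,n}+\sigma$. Therefore

$$E_{n,1}-E_{n,n}\ge\left(\tfrac12-C\delta^{1/2}\right)\delta^4>0,$$

which is Result 2.

## 7 Summary and outlook

Under the vacuum assumptions (F1) and (F2), we have shown that the unified ansatz with $N+1$ pairs has a sharply bounded cluster phase for every $N\ge2$. At strong attraction this phase has zero residue and an exactly degenerate disc of momenta. An ansatz with only $N$ pairs retains a cluster-hole attraction of order $E_F$, which the next order cancels through Eq. (11). This provides a mechanism by which a truncated calculation can show a smooth crossover.

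The argument does not locate the boundary or determine the order of the transition, and the boundary may lie beyond the couplings sampled in Ref. [9]. The absence of a ground state is also not established for $n>N+1$ or for the untruncated Hamiltonian. There, additional pairs are gapless and the resolvent of Section 5 loses its gap. Extending the proof to that case, and computing the boundary with $P_7$ for trimers and $P_9$ for tetramers, are natural next steps.

## References

1. L. D. Landau, Phys. Z. Sowjetunion **3**, 664 (1933).
2. P. Massignan, M. Zaccanti, G. M. Bruun, Rep. Prog. Phys. **77**, 034401 (2014).
3. F. Chevy, Phys. Rev. A **74**, 063628 (2006).
4. L. Pricoupenko, P. Pedri, Phys. Rev. A **82**, 033625 (2010).
5. R. Liu, C. Peng, X. Cui, Phys. Rev. Lett. **129**, 073401 (2022).
6. C. J. M. Mathy, M. M. Parish, D. A. Huse, Phys. Rev. Lett. **106**, 166404 (2011).
7. M. M. Parish, J. Levinsen, Phys. Rev. A **87**, 033616 (2013).
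8. Z. Lan, C. Lobo, arXiv:1404.3220.
9. R. Liu, C. Peng, X. Cui, Cell Rep. Phys. Sci. **3**, 100993 (2022).
10. R. Liu, X. Cui, *Competing few-body correlations in ultracold Fermi polarons*, AAPPS Bull. **34** (2024).
11. X. Chen, E. Dizer, E. Ramos Rodríguez, R. Schmidt, Phys. Rev. Lett. **135**, 193401 (2025).
12. S. Zöllner, G. M. Bruun, C. J. Pethick, Phys. Rev. A **83**, 021603(R) (2011).
13. M. M. Parish, Phys. Rev. A **83**, 051603(R) (2011).
14. G. F. Dell'Antonio, R. Figari, A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994).
15. M. Griesemer, M. Hofacker, arXiv:2103.06834.
16. H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
17. J. Dereziński, C. Gérard, Rev. Math. Phys. **11**, 383 (1999).
18. A. Rosch, T. Kopp, Phys. Rev. Lett. **75**, 1988 (1995).
19. V. Bach, J. Fröhlich, I. M. Sigal, Adv. Math. **137**, 205 (1998).
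20. A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003).
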